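\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lspan}{\operatorname{span}}

\title[Binders of Gabor-Steiner frames]{Binders of Gabor-Steiner equiangular
tight frames from exterior products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bodmann and King that
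the binders of the Gabor-Steiner equiangular tight frames over $\bZ_p$ and
$\bZ_p\times\bZ_p$ are certain explicit block designs. Up to phases, each frame
vector is the exterior product of a standard basis vector and a character. This
gives the Gram matrix at once. Normalizing the largest coefficient of a linear
dependence then shows that the smallest dependent sets are the cosets of
Lagrangian subgroups. The argument uses neither triple products nor double
transitivity, and it applies to every abelian group of odd order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear dependencies in a family of optimal line
packings. The vectors of an equiangular tight frame span lines that are as far
apart as their number and the dimension allow. Nevertheless, rather few of
them may already be linearly dependent. The smallest dependent sets compatible
with the common angle are simplices, and the collection of all simplices in the
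frame is called its binder \cite{FJKM}.

Bodmann and King \cite{BK} associated with every abelian group $G$ of odd order
$q$ a frame of $q^2$ vectors in $\bC^{q(q-1)/2}$, the Gabor-Steiner equiangular
tight frame, and used its binder to build arrangements of quantum states with
limited purity. Their central result on these frames
\cite[Theorems 5.6, 5.8 and 5.10]{BK} determines the binder in two infinite
families. If $p$ is an odd prime, then the binder for $G=\bZ_p$ is the affine
plane $AG(2,p)$, and the binder for $G=\bZ_p\times\bZ_p$ is an explicitly listed
balanced incomplete block design with parameters $(p^4,p^2,p+1)$. This is the
theorem that we reprove.

The original proof computes the triple products of the frame vectors and then
distinguishes cases, once to verify the design property and once more to
identify the binder. The simplest proof we know in the literature is that of
Fickus and Lake \cite{FL}, who showed that for elementary abelian groups the
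blocks are the affine Lagrangian subspaces of a symplectic space. They combine
the triple product method with a theory of doubly transitive frames. The
description of the blocks by Lagrangians is theirs, and we adopt it.

Two observations make the proof below shorter. First, after the coordinates are
relabeled, the frame vectors are the exterior products $e_k\wedge f_\kappa$ of
standard basis vectors with characters, so their inner products are $2\times2$
determinants. Second, the coefficients of a linear dependence satisfy a
single identity, equation \eqref{eq:key}. Evaluated at the largest
coefficient, it shows that a dependence among at most $q$ vectors involves
exactly $q$ of them, with equal coefficients. Evaluated at the other points, it
shows that the support is a Lagrangian subgroup. The proof needs only
the orthogonality of characters and elementary linear algebra.

The sections are arranged in the following way.

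Section~\ref{sec:prelim} fixes the definitions. In Section~\ref{sec:wedge} we
derive the exterior product formula (Lemma~\ref{lem:wedge}) and deduce that the
vectors form a Steiner equiangular tight frame (Theorem~\ref{thm:etf}).

Section~\ref{sec:binder} contains the proof of the main result.
Theorem~\ref{thm:binder} determines the binder for every $G$,
Theorem~\ref{thm:design} gives the design property, and Theorem~\ref{thm:list}
recovers the lists of blocks in \cite{BK}.

Section~\ref{sec:further} is a supplement that the main proof does not use.
There we show that the binder is a design only for elementary abelian groups
(Proposition~\ref{prop:converse}), and we prove the remaining properties of the
design for $\bZ_p\times\bZ_p$ that are stated in \cite[Theorem 5.9]{BK}
(Theorem~\ref{thm:planes}).

\section{Preliminaries}\label{sec:prelim}

Inner products are linear in the first argument.

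\begin{defn}
Vectors $\{\varphi_x\}$ of equal norm form an \emph{equiangular tight frame}
for a Hilbert space if $|\ip{\varphi_x}{\varphi_y}|$ is the same for all
$x\ne y$ and $\sum_x\varphi_x\otimes\varphi_x^*$ is a positive multiple of the
identity. A set of $r$ vectors is a \emph{simplex} if, after multiplication by
suitable unimodular scalars, they form an equiangular tight frame for a space
of dimension $r-1$ and distinct vectors have negative inner products. The
\emph{binder} of a frame consists of the index sets of the simplices it
contains.
\end{defn}

\begin{defn}
A \emph{$(v,k,\lambda)$-BIBD}, or balanced incomplete block design, is a
collection of $k$-element subsets of a $v$-element set, called blocks, such
that any two distinct points lie in exactly $\lambda$ blocks. It is
\emph{simple} if no block is repeated. The affine plane $AG(2,r)$ is the
$(r^2,r,1)$-BIBD of all affine lines in $GF(r)^2$.
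\end{defn}

Throughout, $m=(m_0,\dots,m_s)$ is a vector of odd integers $\ge3$, and
\[
 G=\bigoplus_{\ell=0}^s\bZ_{m_\ell},\qquad q=|G|,\qquad V=G\times G,\qquad
 \one=(1,\dots,1)\in G.
\]
Since $q$ is odd, we may divide by $2$ in $G$. For each integer $r$ fix a
primitive $r$th root of unity $\zeta_r$, and let
$\chi(j,\kappa)=\prod_\ell\zeta_{m_\ell}^{j_\ell\kappa_\ell}$ for
$j,\kappa\in G$. This is the Fourier matrix of $G$. Translations and
modulations act on the standard basis of $\bC^G$ by $T^{(k)}e_j=e_{j+k}$ and
$M^{(\kappa)}e_j=\chi(j,\kappa)e_j$.

\begin{defn}[{\cite[Definition 4.7]{BK}}]
Let $\cI$ consist of the first $(q-1)/2$ elements of $G$ in lexicographic
order. Put
\[
 \psi=\bigoplus_{i\in\cI}\,(e_i-e_{-i-\one})\in\bC^{\cI\times G},\qquad
 \pi(k,\kappa)=\bigoplus_{i\in\cI}M^{(\kappa)}T^{(k)} .
\]
The \emph{Gabor-Steiner equiangular tight frame} is
$\cG(m)=\{\pi(x)\psi\}_{x\in V}$.
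\end{defn}

The involution $i\mapsto-i-\one$ reverses the lexicographic order. Hence $\cI$
omits its fixed point and contains exactly one element of every other orbit.
Also, $\pi(z)\pi(x)$ is a unimodular multiple of $\pi(z+x)$.

\begin{defn}
For $\kappa\in G$ define $f_\kappa\in\bC^G$ by $f_\kappa(j)=\chi(j/2,\kappa)$.
For $x=(k,\kappa)$ and $y=(k',\kappa')$ in $V$ put
\[
 \omega(x,y)=f_\kappa(k')\,\overline{f_{\kappa'}(k)} .
\]
For $S\subset V$ let $S^\perp=\{x\in V:\omega(y,x)=1\text{ for all }y\in S\}$.
A subgroup $L\subset V$ is \emph{Lagrangian} if $|L|=q$ and
$L\subset L^\perp$.
\end{defn}

The $f_\kappa$ are the characters of $G$, so
$\ip{f_\kappa}{f_{\kappa'}}=q\delta_{\kappa,\kappa'}$. The function $\omega$ is
a character in each variable, and $\omega(x,x)=1$. In particular, $S^\perp$ is
a subgroup for every subset $S$.

\section{Gabor-Steiner frames and exterior products}\label{sec:wedge}

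Suppose that every two-element subset of $G$ has been given an ordering
$(a,b)$. For $u,v\in\bC^G$, let $u\wedge v\in\bC^{q(q-1)/2}$ have the entries
$u(a)v(b)-u(b)v(a)$. Expanding the products gives Lagrange's identity
\begin{equation}\label{eq:lagrange}
 \ip{u\wedge v}{u'\wedge v'}=\ip{u}{u'}\ip{v}{v'}-\ip{u}{v'}\ip{v}{u'} .
\end{equation}

\begin{lem}\label{lem:wedge}
After a relabeling of the coordinates, $\pi(k,\kappa)\psi$ is a unimodular
multiple of $\varphi_{(k,\kappa)}=e_k\wedge f_\kappa$. For all $x,y\in V$,
\begin{equation}\label{eq:gram}
 \ip{\varphi_x}{\varphi_y}=q\,\delta_{x,y}-\omega(x,y).
\end{equation}
\end{lem}

\begin{proof}
The map $(i,j)\mapsto(a,b)=(j-i,\,j+i+\one)$ is a bijection of $G\times G$, and
replacing $i$ by $-i-\one$ interchanges $a$ and $b$. It therefore identifies
$\cI\times G$ with one ordering of each two-element subset of $G$. Since
$j=(a+b-\one)/2$, the entry of $\pi(k,\kappa)\psi$ at $(i,j)$ is
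\begin{equation}\label{eq:entry}
 \chi(j,\kappa)\,(\delta_{k,a}-\delta_{k,b})
 =f_\kappa(k-\one)\bigl(\delta_{k,a}f_\kappa(b)-\delta_{k,b}f_\kappa(a)\bigr).
\end{equation}
This is the first claim, and \eqref{eq:gram} is an instance of
\eqref{eq:lagrange}.
\end{proof}

Unimodular factors affect neither linear dependencies nor simplices, so we may
work with the vectors $\varphi_x$. The lemma also yields
\cite[Theorem 4.11]{BK}, which justifies the name of the frame.

\begin{thm}\label{thm:etf}
$\cG(m)$ is an equiangular tight frame for $\bC^{q(q-1)/2}$. It is a Steiner
frame in the sense of \cite{FMT} for the design of all two-element subsets of
$G$.
\end{thm}

\begin{proof}
By \eqref{eq:gram} the vectors have equal norm and are equiangular. The $q^2$
functions $(k,\kappa)\mapsto\delta_{k,a}f_\kappa(b)$, $a,b\in G$, are
orthogonal with squared norm $q$. Hence the matrix with columns $\varphi_x$ has
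orthogonal rows of squared norm $2q$, and the frame is tight. Now fix $k$ and
consider the $q$ columns $\pi(k,\kappa)\psi$. By \eqref{eq:entry}, the rows of
pairs not containing $k$ vanish, and the row of $\{k,b\}$ is, up to sign, row
$(k+b-\one)/2$ of the Fourier matrix. These $q-1$ rows of the Fourier matrix
are distinct, which is what the Steiner construction requires.
\end{proof}

\section{Binders and balanced incomplete block designs}\label{sec:binder}

We begin with the description of the binder, which holds for every $m$.

\begin{thm}\label{thm:binder}
Fewer than $q$ vectors of $\cG(m)$ are always linearly independent. For
$\beta\subset V$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\beta$ is a coset of a Lagrangian subgroup.
\item[(ii)] $\beta$ belongs to the binder of $\cG(m)$.
\item[(iii)] $|\beta|\le q$ and $\{\varphi_y\}_{y\in\beta}$ is linearly
dependent.
\end{enumerate}
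\end{thm}

\begin{proof}
The unitary $\pi(z)$ maps each $\varphi_y$ to a unimodular multiple of
$\varphi_{y+z}$, so we are free to translate $\beta$. Let $J$ denote an
all-ones matrix.

(i)$\Rightarrow$(ii). If $\beta$ is a Lagrangian subgroup, then by
\eqref{eq:gram} its Gram matrix is the $q\times q$ matrix $qI-J$. This is $q$
times an orthogonal projection of rank $q-1$, so the vectors form a simplex.

(ii)$\Rightarrow$(iii). A simplex is linearly dependent. After a change of
phases its Gram matrix is $qI-J$, which is singular only if $|\beta|=q$.

(iii)$\Rightarrow$(i). Let $\sum_y c_y\varphi_y=0$, where $c\ne0$ vanishes
outside $\beta$. After translating and rescaling, $c_0=1=\max_y|c_y|$. The
inner product of this relation with $\varphi_x$ gives
\begin{equation}\label{eq:key}
 q\,c_x=\sum_{y\in\beta}c_y\,\omega(y,x)\qquad\text{for all }x\in V.
\end{equation}
At $x=0$ this reads $q=\sum_{y\in\beta}c_y$. Hence $|\beta|=q$ and $c$ is the
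indicator function of $\beta$. Now \eqref{eq:key} says that $x\in\beta$ exactly
when the $q$ unimodular numbers $\omega(y,x)$, $y\in\beta$, have sum $q$, that
is, when all of them equal $1$. Thus $\beta=\beta^\perp$, and $\beta$ is a
Lagrangian subgroup.

The first assertion follows because (iii) implies $|\beta|=q$.
\end{proof}

\begin{ex}
The subgroups $\{0\}\times G$ and $G\times\{0\}$ are Lagrangian. The
corresponding dependencies are
\[
 \sum_\kappa e_0\wedge f_\kappa=q\,e_0\wedge e_0=0\qquad\text{and}\qquad
 \sum_k e_k\wedge f_0=f_0\wedge f_0=0 .
\]
\end{ex}

For the rest of this section, $p$ is an odd prime and $G=\bZ_p^n$. Then
$\omega(x,y)=\zeta_p^{[x,y]/2}$, where
\[
 [(k,\kappa),(k',\kappa')]=k'\cdot\kappa-k\cdot\kappa'
\]
is a nondegenerate alternating form on $V=\bZ_p^{2n}$. The Lagrangian
subgroups are the $n$-dimensional subspaces on which this form vanishes.

\begin{thm}\label{thm:design}
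For $G=\bZ_p^n$ the binder is a $(p^{2n},p^n,\lambda)$-BIBD with
$\lambda=\prod_{i=1}^{n-1}(p^i+1)$. In particular, $\lambda=1$ for $n=1$ and
$\lambda=p+1$ for $n=2$.
\end{thm}

\begin{proof}
The blocks through distinct points $x$ and $y$ correspond to the Lagrangians
containing $v_1=y-x$. We count their ordered bases that begin with $v_1$. Given
$W=\lspan\{v_1,\dots,v_i\}$, the next vector may be any of the $p^{2n-i}-p^i$
elements of $W^\perp\setminus W$. Within one fixed Lagrangian there are
$p^n-p^i$ choices. The number of blocks is therefore
\[
 \prod_{i=1}^{n-1}\frac{p^{2n-i}-p^i}{p^n-p^i}
 =\prod_{i=1}^{n-1}(p^{n-i}+1).\qedhere
\]
\end{proof}

It remains to write the blocks in the coordinates of \cite{BK}.

\begin{thm}\label{thm:list}
The binder of $\cG(p)$ is $AG(2,p)$. The binder of $\cG(p,p)$ is the
$(p^4,p^2,p+1)$-BIBD $\widetilde{AG}(2,p^2)=\cB_0\cup\dots\cup\cB_4$ whose
blocks are the solution sets in $(k,\kappa)\in\bZ_p^2\times\bZ_p^2$ of
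\[
\begin{array}{lll}
\cB_0: & k=h, & h\in\bZ_p^2,\\[2pt]
\cB_1: & \kappa=Ak+h, & A=A^\top\in\bZ_p^{2\times2},\ h\in\bZ_p^2,\\[2pt]
\cB_2: & k_0=c,\quad \kappa_1=ak_1+b, & a,b,c\in\bZ_p,\\[2pt]
\cB_3: & k_1=c,\quad \kappa_0=ak_0+b, & a,b,c\in\bZ_p,\\[2pt]
\cB_4: & k_1=\alpha k_0+c,\quad \kappa_1=-\kappa_0/\alpha+ak_0+b,\quad &
 a,b,c,\alpha\in\bZ_p,\ \alpha\ne0 .
\end{array}
\]
\end{thm}

\begin{proof}
For $n=1$ every line through $0$ is Lagrangian. For $n=2$, let $L\subset V$ be
a two-dimensional subspace and let $P$ be its image under
$(k,\kappa)\mapsto k$. If $P=0$, then $L$ is Lagrangian and its cosets form
$\cB_0$. If $P=\bZ_p^2$, then $L$ is the graph of a matrix $A$, and it is
Lagrangian exactly when $A$ is symmetric. This gives $\cB_1$. If $P$ is spanned
by $u\ne0$, then $L$ has a basis $(u,w),(0,w')$, and it is Lagrangian exactly
when $u\cdot w'=0$. The cosets of these Lagrangians are the sets
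\[
 \{(h+tu,\kappa):t\in\bZ_p,\ u\cdot\kappa=a't+b'\},\qquad
 h\in\bZ_p^2,\ a',b'\in\bZ_p,
\]
where $a'=u\cdot w$. The choices $u=(0,1)$, $(1,0)$ and $(1,\alpha)$ give
$\cB_2$, $\cB_3$ and $\cB_4$.
\end{proof}

This completes the proof of the theorem of Bodmann and King. We close the
section by comparing it with earlier work.

For $G=\bZ_p^n$, the statements of Theorems~\ref{thm:binder} and
\ref{thm:design} are due to Fickus and Lake \cite[Theorem 4.5]{FL}. They settle
\cite[Conjecture 5.12]{BK}, although the value $(p^n-1)/(p-1)$ proposed for
$\lambda$ in the arXiv version of \cite{BK} is correct only for $n\le2$. The
route in \cite{FL} has several stages. Simplices are identified with the
smallest dependent sets through the Welch and spark bounds, and are
characterized by their triple products, as in
\cite[Theorems 3.1 and 4.2]{FJKM}. The triple product condition is then solved
for the Naimark complement of a symplectic frame. The design property comes
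from double transitivity \cite[Theorem 3.5]{FL}. To apply the outcome to
$\cG(m)$ one also needs its Gram matrix, which is computed by cases in
\cite[Lemma 5.1]{BK}. Here Lagrange's identity replaces that computation, and
\eqref{eq:key} replaces the two bounds, the triple products and the Naimark
complement. In particular, \eqref{eq:key} yields the equality
$\beta=\beta^\perp$ directly, so no dimension count is needed to see that
$\beta$ is a subgroup. The count that evaluates $\lambda$ also shows that it is
constant, so no symmetry beyond translations is used.

The individual tools are familiar. Gram matrices of the type \eqref{eq:gram}
arise from self-adjoint complex Hadamard matrices of square order \cite{Sz} and
from the parity operator \cite{IJM}. King \cite{King} changed the phases of
$\cG(m)$ to exhibit $\omega$, starting from \cite[Lemma 5.1]{BK}. Passing to
the largest coefficient is the Gershgorin argument behind the spark bound
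\cite{DE}. That the case of equality produces a coset of a subgroup is typical
of discrete uncertainty principles \cite{DS,Nicola}. The count in
Theorem~\ref{thm:design} is the usual one for isotropic subspaces
\cite{Taylor}.

\section{Further properties of the binders}\label{sec:further}

Since Theorem~\ref{thm:binder} holds for all $G$, it also gives a converse to
Theorem~\ref{thm:design}. This sharpens \cite[Corollary 5.7]{BK}.

\begin{prop}\label{prop:converse}
If $G$ is not elementary abelian, then the binder of $\cG(m)$ is not a BIBD.
\end{prop}

\begin{proof}
Choose $v\in V$ of composite order, and let $u=pv\ne0$ for a prime $p$ dividing
that order. Every Lagrangian containing $v$ contains $u$. The map
$x\mapsto\omega(\cdot,x)$ identifies $V$ with its character group, so
$|H|\,|H^\perp|=q^2$ for every subgroup $H$. As $u$ generates a smaller
subgroup than $v$, there is a $w$ with $\omega(u,w)=1\ne\omega(v,w)$. Let $L$
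be maximal among the subgroups that contain $u$ and $w$ and satisfy
$L\subset L^\perp$. By maximality $L=L^\perp$, so $L$ is Lagrangian, and
$v\notin L$. Thus $\{0,u\}$ lies in more blocks than $\{0,v\}$.
\end{proof}

Finally, we turn to \cite[Theorem 5.9]{BK}. Recall that in an \emph{affine}
design, any two distinct blocks that meet do so in the same number of points.
The last assertion below is derived in \cite{BK} by the pigeonhole principle
from the blocks of $\cB_3$ with $c=0$. Those blocks alone give no
contradiction, since sorting them by $a$ yields $p$ classes of pairwise
disjoint blocks. We therefore argue differently, using two classical facts:
\begin{itemize}
\item An element $z\in\bigwedge^2\bZ_p^4$ has the form $v\wedge w$ exactly when
it satisfies the Pl\"ucker relation
$z_{12}z_{34}-z_{13}z_{24}+z_{14}z_{23}=0$ \cite{Taylor}.
\item Homogeneous polynomials of positive degree over a finite field have a
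nontrivial common zero if the sum of their degrees is less than the number of
variables (Chevalley's theorem, \cite[Chapter I, \S2]{Serre}).
\end{itemize}

\begin{thm}\label{thm:planes}
The design $\widetilde{AG}(2,p^2)$ is simple and not affine, and two distinct
blocks share $0$, $1$ or $p$ points. Any two copies of $AG(2,p^2)$ among its
blocks have a block in common. In particular, it does not decompose into $p+1$
such copies.
\end{thm}

\begin{proof}
The binder is a set of two-dimensional affine subspaces of $\bZ_p^4$, so it is
simple and has the stated intersection sizes. The block $k=0$ meets the block
$\kappa=0$ in one point and the block $k_0=\kappa_1=0$ in $p$ points, so the
design is not affine.

Let $\cA\subset\widetilde{AG}(2,p^2)$ be isomorphic to $AG(2,p^2)$. We first
show that $\cA$ is invariant under translations. Given $x+L\in\cA$ and
$y\in V$, choose $0\ne v\in L$ with $[v,y-x]=0$. The block of $\cA$ through $y$
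and $y+v$ is $y+L'$ for a Lagrangian $L'\ni v$. If $L'\ne L$, then
$L+L'=\{v\}^\perp$ contains $y-x$. The two blocks then meet, and so share $p$
points, which is impossible in $\cA$. Hence $y+L\in\cA$. Thus $\cA$ consists of
the cosets of a set $\cS$ of Lagrangians, and every nonzero vector lies in
exactly one member of $\cS$.

Let $\theta:V\to GF(p^2)^2$ be an isomorphism from $\cA$ to $AG(2,p^2)$ with
$\theta(0)=0$. It preserves parallel blocks and hence parallelograms. Therefore
$\theta(u+v)=\theta(u)+\theta(v)$ whenever $u\in L\in\cS$ and $v\notin L$. The
same holds for $u,v\in L$, as one sees by expanding $\theta(u+v+w)$ in two ways
with $w\notin L$. So $\theta$ is $\bZ_p$-linear. Multiplication by a fixed
element of $GF(p^2)\setminus\bZ_p$ corresponds under $\theta$ to a linear map
$R$ of $V$, and
\[
 \cS=\{\lspan\{v,Rv\}:v\ne0\}.
\]
These planes are Lagrangian, so the form $(v,w)\mapsto[v,Rw]$ is alternating.
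If it vanishes on a Lagrangian $L$, then $RL\subset L^\perp=L$, and so
$L\in\cS$.

Now let $R'$ be obtained in the same way from a second copy of $AG(2,p^2)$. The
alternating forms $[v,w]$, $[v,Rw]$ and $[v,R'w]$ are linear functionals on the
six-dimensional space $\bigwedge^2V$. By Chevalley's theorem they have a common
zero $z\ne0$ that satisfies the Pl\"ucker relation. Writing $z=v\wedge w$, we
obtain a block $\lspan\{v,w\}$ of both copies.
\end{proof}

The additivity of $\theta$ is a standard step in the theory of translation
planes \cite{Andre}. The set $\cS$ is a regular symplectic spread. That two
such spreads meet is known, and it also follows from a stronger theorem of Ball
\cite{Ball}.

\end{document}
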